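\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ft}{\mathfrak t}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\bK}{\overline K}
\newcommand{\J}{\mathbf J}
\newcommand{\K}{\mathbf K}
\newcommand{\on}{\operatorname}
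\newcommand{\St}{\on{St}}

\begin{document}

\title[Equivariant realization of the asymptotic Hecke algebra]{An equivariant geometric realization of the asymptotic affine Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezrukavnikov, Karpov and Krylov identified each summand $J_e$ of Lusztig's asymptotic affine Hecke algebra with the equivariant $K$-group of the square of the $\BC^*$-fixed locus in a Springer fiber. This square has one more symmetry, the flip of its factors, which can be combined with any involution of the root datum. We extend their theorem to the $K$-group that is also equivariant for the flip, over $\BZ$ and for all reductive groups. The answer is glued from $J_e$ and Lusztig's asymptotic module of twisted involutions. The proof rests on a realization of the affine Lusztig--Vogan module in the twisted $K$-theory of the Steinberg variety. As an application, we prove a multiplicity formula of the type conjectured by Prasad for all tempered Iwahori-spherical representations of a split group over an unramified quadratic extension.
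\end{abstract}

\maketitle

\section{Introduction}

\subsection{The asymptotic affine Hecke algebra and the flip}
Let $G$ be a connected complex reductive group with dual group $G^\vee$, and let $W=W_f\ltimes\Lambda$ be its extended affine Weyl group. Let $\CH$ be the Hecke algebra of $W$ over $\CA=\BZ[v,v^{-1}]$, with Kazhdan--Lusztig basis $\{C_w\}$. Lusztig's asymptotic ring $J$ has a basis $\{t_w\}$. It is a product of rings $J_e$, one for each two-sided cell $\mathbf c$, and the cells are indexed by the nilpotent classes $e\in\mathfrak g^\vee$ \cite{L4}.

Complete $e$ to an $\mathfrak{sl}_2$-triple with centralizer $Z_e$. The triple defines a $\BC^*$-action on the Springer fiber $\CB_e$, and we write $X=\CB_e^{\BC^*}$. Bezrukavnikov, Karpov and Krylov \cite[Theorem A]{BKK}, and independently Propp \cite{Pr}, proved a conjecture of Qiu and Xi by constructing a ring isomorphism
\begin{equation}\label{bkk}
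K_{Z_e\times\BC^*}(X\times X)\simeq J_e\otimes\CA .
\end{equation}

Both sides of \eqref{bkk} have a symmetry of order two. Fix an automorphism $*$ of the based root datum with $*^2=1$; the case $*=1$ is allowed. On the algebraic side we have the anti-involution $w^\dagger=(w^*)^{-1}$ of $W$, which induces anti-involutions of $\CH$ and $J$.

On the geometric side, let $\delta=-w_0\circ *$, viewed as a pinned automorphism of $G^\vee$. Put $G^+=G^\vee\rtimes\{1,\sigma\}$, where $\sigma$ acts by $\delta$, and let $Z_e^+$ be the centralizer of the triple in $G^+$. \emph{Throughout the paper, an element $g\in G^\vee\sigma$ acts on squares such as $X\times X$ by the flip $(x,y)\mapsto(gy,gx)$.} Our goal is to compute the left side of \eqref{bkk} with $Z_e$ replaced by $Z_e^+$.

\subsection{Twisted involutions}
Let $I=\{w\in W\mid w^\dagger=w\}$. Lusztig and Vogan \cite{LV1,Lbar} defined an $\CH$-module $M$ with a canonical basis $\{A_w\}_{w\in I}$, on which the scalar $v\in\CH$ acts as $v^2$. By taking leading coefficients, Lusztig \cite{Linv} obtained from it a $J$-module $\fM=\bigoplus_e\fM_e$, where $\fM_e$ has a $\BZ$-basis $\{\tau_w\}_{w\in I\cap\mathbf c}$. We set
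\[
J_e^+=\Big\{\Big(\sum j_wt_w,\ \sum m_w\tau_w\Big)\in J_e\oplus\fM_e\ \Big|\
\begin{array}{l} j_{w^\dagger}=j_w\text{ for all }w,\\ j_w\equiv m_w \bmod 2\text{ for }w\in I\end{array}\Big\}.
\]

For a subgroup $\Gamma\subset\Gamma^+$ of index two, the \emph{twisted $K$-group} is
\[
\bK_{\Gamma^+}(Y)=K_{\Gamma^+}(Y)/\on{Ind}K_\Gamma(Y).
\]
The convolution ring in \eqref{bkk} acts on $\bK_{Z_e^+\times\BC^*}(X\times X)$. A sheaf $\CF$ sends $\mathcal G$ to $\CF*\mathcal G*\CF'$, where $\CF'$ is the flip of $\CF$ (see Appendix \ref{app}).

\subsection{Main results}

\subsubsection{Equivariant description of $J_e$}
If $Z_e^+=Z_e$, then $\mathbf c$ contains no twisted involutions and there is nothing to add to \eqref{bkk}. In all other cases we prove the following.

\begin{thmx}\label{thmA}
Suppose that $Z_e^+\ne Z_e$, and identify the two rings in \eqref{bkk}.

(a) There is a unit $p=p^\dagger$ of $J_e\otimes\CA$ such that the flip acts by $j\mapsto pj^\dagger p^{-1}$.

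(b) There is an $\CA$-linear isomorphism of $J_e$-modules
\[
\bK_{Z_e^+\times\BC^*}(X\times X)\simeq\fM_e\otimes\CA .
\]

(c) There is an $\CA$-linear isomorphism
\[
K_{Z_e^+\times\BC^*}(X\times X)\simeq J_e^+\otimes\CA .
\]
Under it, forgetting the flip is the map $(j,m)\mapsto jp^{-1}$, and the projection to the twisted $K$-group is $(j,m)\mapsto m$.
\end{thmx}

\begin{remark}
Let $G=G_1\times G_1$, and let $*$ exchange the factors. Then $M$ and $\fM$ are the regular bimodules over the Hecke algebra and the asymptotic ring of $G_1$. Part (b) becomes \eqref{bkk} for $G_1$, read as an isomorphism of bimodules. So \eqref{bkk} is the group case of (b). Our proof uses \eqref{bkk} as an input.
\end{remark}

\begin{remark}
For finite Weyl groups, Lusztig \cite{Linv} proposed a description of $\fM$ by flip-equivariant vector bundles on the square of a finite set, in order to explain a formula of Kottwitz \cite{Ko}. Part (b) is an affine and geometric counterpart of that proposal. Lusztig and Yun \cite{LY} related the spherical part of $M$ to twisted characters of $G^\vee$. In other directions, Hoang \cite{Ho} made \eqref{bkk} an isomorphism of based rings for partitions with at most four rows in classical types, and Dawydiak \cite{Da} studied the asymptotic algebras of inner forms of $\on{GL}_n$.
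\end{remark}

\subsubsection{Geometric description of $M$}
The main step takes place before passing to the asymptotic ring. Let $\tN\to\CN$ be the Springer resolution of $G^\vee$, and let $\St=\tN\times_\CN\tN$.

\begin{thmx}\label{thmB}
There is an $\CA$-linear isomorphism of $\CH$-modules $M\simeq\bK_{G^+\times\BC^*}(\St)$. It takes the filtration by two-sided cells to the filtration by supports in $\CN$. The subquotient $M_e$ attached to $e$ is $\bK_{Z_e^+\times\BC^*}(\CB_e\times\CB_e)$ if $Z_e^+\neq Z_e$, and is zero otherwise.
\end{thmx}

In the group case this is the theorem of Kazhdan--Lusztig and Ginzburg \cite{KL,CG}. Here is the plan of the proof. For $w\in I$, the kernel attached by Bezrukavnikov and Riche \cite{BR} to the braid $T_wT_{w_0}$ is preserved by the flip. It therefore has a twisted class, defined up to sign. To show that these classes satisfy the Lusztig--Vogan relations one has to determine several signs. We do so by deforming the kernels over the Cartan subalgebra and by restricting them to the regular orbit. The two filtrations are then compared modulo $2$.

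To deduce Theorem \ref{thmA} we apply the attractor correspondence of \cite{BKK} to both factors at once. This gives an action of $J_e$ on $M_e$. Its matrix coefficients in the basis $A_w$ are bar-invariant and have nonpositive degree, which forces them to be Lusztig's constants.

\subsubsection{Distinguished representations}
Let $F'/F$ be an unramified quadratic extension of non-archimedean local fields. Let $\mathbf G$ be the quasi-split $F$-form of $G$ that splits over $F'$ and has Galois action $*$. Write $\mathbf G_z$, $z\in H^1(F'/F,\mathbf G(F'))$, for its pure inner forms that become trivial over $F'$. Let $\eta$ be the unramified character of $\mathbf G(F')$ that equals $(-1)^{\ell(\lambda)}$ on $\lambda\in\Lambda\subset W$.

By \cite{KL,Re}, the irreducible tempered representations of $\mathbf G(F')$ with Iwahori-fixed vectors are the $\pi(s,e,\rho)$. Here $s\in Z_e$ is compact and $\rho$ is an irreducible representation of $\pi_0(Z_s)$ occurring in $H_*(\CB_e^s)$; we write $Z_g$ for the centralizer of $g$ in $Z_e$. Put $Q_s=\{t\in Z_e^+\setminus Z_e\mid t^2=s\}$. For $t\in Q_s$, let $\mathsf R_t$ be the algebra of $Z_t^0$-invariant polynomials on $\on{Lie}Z_t$, divided by the ideal generated by the $Z_s^0$-invariant polynomials on $\on{Lie}Z_s$ that vanish at $0$.

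\begin{thmx}\label{thmC}
For every tempered $\pi=\pi(s,e,\rho)$,
\[
\sum_z\dim\on{Hom}_{\mathbf G_z(F)}(\pi,\eta)=\sum_{t\in Q_s/Z_s}\dim(\rho\otimes\mathsf R_t)^{Z_t}.
\]
If $G$ is semisimple and $\pi$ is square-integrable, this is the multiplicity of $\rho$ in the permutation representation $\BC[Q_s]$.
\end{thmx}

The elements of $Q_s$ are the extensions of the parameter of $\pi$ from $F'$ to $F$, so this formula has the shape predicted by Prasad \cite{Pra}. Such formulas were known for the Steinberg representation \cite{Br,BP1} and for unitary subgroups of $\on{GL}_n$ \cite{FLO,BP2}, among other cases. We do not treat ramified extensions.

\subsection{Structure of the paper}
Section \ref{gen} collects the results that we quote. Section \ref{filt} studies the filtration by supports. Theorems \ref{thmB}, \ref{thmA} and \ref{thmC} are proved in Sections \ref{secB}, \ref{secA} and \ref{secC}. Appendix \ref{app} contains the formalism of twisted $K$-groups.

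\section{Generalities on $\CH$, $J$ and $M$}\label{gen}

\subsection{The Hecke algebra and the asymptotic ring}
Write $W=W_a\rtimes\Omega$, where $(W_a,S)$ is the affine Coxeter group. We normalize $\CH$ by $(T_s-v)(T_s+v^{-1})=0$, so that $C_s=T_s+v^{-1}$. Let $\CH_e$ be the subquotient with basis $\{C_x\}_{x\in\mathbf c}$, and let $a$ be the value of the $a$-function on $\mathbf c$. Let $D=\sum C_d$, the sum over the distinguished involutions in $\mathbf c$.

Lusztig's homomorphism $\phi\colon\CH\to J_e\otimes\CA$ kills $C_x$ unless the cell of $x$ is $\geq\mathbf c$. It has the following properties.

(J1) It commutes with the bar involutions, where $\bar t_x=t_x$. The map $\psi\colon\CH_e\to J_e\otimes\CA$, $C_x\mapsto t_x$, is an isomorphism of left $\CH$-modules. For $x\in\mathbf c$ we have $\phi(C_x)=t_x\phi(D)\in v^at_x+v^{a-1}J_e[v^{-1}]$. See \cite[\S2]{L2}.

(J2) If $v$ is specialized to a transcendental number, then $\CH_e$ kills no simple module over $\J_e=J_e\otimes\BC$. In other words, $\phi(D)$ generates $\J_e$ as a two-sided ideal. See \cite[Theorem 3.4]{L3}. (Since $J_e$ is graded by $\Omega$ and $D$ is $\Omega$-invariant, this assertion depends only on $W_a$.)

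\begin{lemma}\label{unique}
Let $P$ be a $J_e\otimes\CA$-module.

(a) There is a nonzero $f\in\CA$ with $fP\subset\phi(\CH_e)P$.

(b) If $P'$ is a $J_e\otimes\CA$-module without $\CA$-torsion, then every $\CA$-linear map $P\to P'$ that commutes with $\CH_e$ commutes with $J_e$.
\end{lemma}

\begin{proof}
By (J2), the ideal generated by $\phi(D)$ contains a nonzero $f\in\CA$. By (J1), $\phi(\CH_e)$ is the left ideal generated by $\phi(D)$. This gives (a). It also shows that a map as in (b) commutes with $J_e$ on $\phi(\CH_e)P$, hence on $fP$, hence on $P$.
\end{proof}

\subsection{The Lusztig--Vogan module}
The module $M$ has an $\CA$-basis $\{a_w\}_{w\in I}$, and $v\in\CH$ acts as $v^2$. For $\omega\in\Omega$ we have $T_\omega a_w=a_{\omega w\omega^\dagger}$. For $s\in S$ with $sw>w$,
\begin{equation}\label{LV}
T_sa_w=\begin{cases}a_{sws^*}&\text{if }sw\ne ws^*,\\ a_w+(v+v^{-1})a_{sw}&\text{if }sw=ws^*.\end{cases}
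\end{equation}
The action for $sw<w$ is determined by the quadratic relation. By the same relation, the second line of \eqref{LV} is equivalent, in any module without $\CA$-torsion, to
\begin{equation}\label{LV2}
T_s^{-1}a_{sw}=-a_{sw}+(v-v^{-1})a_w .
\end{equation}
We use the following facts from \cite{LV1,Lbar,Linv,LV2}.

(M1) The module $M$ has a bar involution compatible with that of $\CH$, and a bar-invariant basis $A_w=\sum_{y\in I}\pi_{y,w}a_y$. Modulo $2$, $\pi_{y,w}$ is the coefficient of $T_y$ in $C_w$.

(M2) Write $C_xA_w=\sum f_{x,w,z}A_z$. If $f_{x,w,z}\neq0$, then $z\leq_{LR}x$ and $z\leq_{LR}w$. For $x,w,z\in\mathbf c$ we have $f_{x,w,z}=\beta_{x,w,z}v^{2a}+(\text{lower terms})$. The rule $t_x\tau_w=\sum\beta_{x,w,z}\tau_z$ defines the unital $J_e$-module $\fM_e$.

These facts are stated in the references for Coxeter groups. They apply to $W$ because $M$ is the sum, over $\omega\in\Omega\cap I$, of the modules attached to the involutions $x\mapsto\omega x^*\omega^{-1}$ of $W_a$, and $\Omega$ permutes their bases.

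\subsection{Braid group kernels}\label{kernels}
The group $\BC^*$ scales $\mathfrak g^\vee$ so that linear functions have weight $v^2$. Until Section \ref{secC} we drop the groups from the notation. Thus $K$, $K^+$, $\bK$ refer to $G^\vee\times\BC^*\subset G^+\times\BC^*$, or to $Z_e\times\BC^*\subset Z_e^+\times\BC^*$ for varieties attached to $e$.

Let $\varkappa\colon\tg\to\ft$ be the Grothendieck family, with zero fiber $\tN$. For $u\in W_f$ put $Y_u=\{(x,y)\in\tg\times\tg\mid\varkappa(x)=u\varkappa(y)\}$. This variety is smooth over $\ft$. For $s\in S\cap W_f$, let $\Delta_s\subset Y_s$ be the closure of the graph of $s$ acting on the regular locus. It meets the diagonal $\Delta$ in the divisor $D_s\subset\Delta$ given by $\alpha_s\circ\varkappa=0$.

The braid group $\mathbb B$ of $W$ is generated by these $T_s$ and by elements $\theta_\lambda$, $\lambda\in\Lambda$, where $\theta_\lambda=T_\lambda$ for dominant $\lambda$. Let $\bar b\in W_f$ be the image of $b\in\mathbb B$. By \cite{BR} (see also \cite[\S1.3]{BM}), there is a homomorphism $b\mapsto\widetilde\CT_b$ to the isomorphism classes of invertible equivariant kernels on $\tg\times\tg$ with
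\[
T_s\mapsto v^{-1}\CO_{\Delta_s},\qquad T_s^{-1}\mapsto v^{-1}\CO_{\Delta_s}(-D_s),\qquad\theta_\lambda\mapsto\CO_\Delta(\lambda).
\]
If the derived group of $G^\vee$ is not simply connected, we apply this to a central cover. The covering kernel acts trivially on the $\widetilde\CT_b$ with $b\in\mathbb B$.

Convolving the generators relatively over $\ft$ gives a complex $\widehat\CT_b$ on $Y_{\bar b}$ with direct image $\widetilde\CT_b$. It does not depend on the word chosen for $b$, since a complex on $Y_1$ with direct image $\CO_\Delta$ is itself $\CO_\Delta$. Let $\CT_b$ be its derived restriction to $\tN\times\tN$. We normalize the Kazhdan--Lusztig--Ginzburg isomorphism as
\begin{equation}\label{KLG}
\CH\simeq K(\St),\qquad T_w\mapsto(-1)^{\ell(w)}[\CT_{T_w}].
\end{equation}
Over a regular nilpotent element, $\CT_{T_w}$ has fiber $v^{-\ell(w)}$.

\subsection{The attractor correspondence}\label{attr}
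Under \eqref{KLG}, the filtration of $\CH$ by cells is the filtration by supports in $\CN$, and $\CH_e\simeq K(\CB_e\times\CB_e)$. This is due to Xi and Bezrukavnikov; see \cite[\S\S1.2, 2.3]{BKK}.

Let $B_i$ be the intersection of $\CB_e$ with the union of the $i$-dimensional orbits of the Jacobson--Morozov parabolic subgroup on the flag variety, and let $X_i=B_i\cap X$. By \cite{DLP}, $X$ is smooth, the sets $\bigcup_{i\leq k}B_i$ are closed, and the limit map $B_i\to X_i$ is a vector bundle. All these varieties are $Z_e^+$-stable.

Let $\Upsilon\subset\CB_e\times X$ be the union of the closures of the graphs of the limit maps, and put $\gamma=[\CO_\Upsilon]$. In \cite[\S4]{BKK} it is shown that $K(\CB_e\times X)\simeq\CH_e$ is a free right $K(X\times X)$-module on $\gamma$, and that both rings in \eqref{bkk} are the commutant of $\CH$ in this module. We may therefore fix \eqref{bkk} so that
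\begin{equation}\label{gamma}
h*\gamma=\gamma*\phi(h)\qquad(h\in\CH).
\end{equation}

\section{The geometric filtration}\label{filt}

\subsection{}
For a locally closed $G^+$-stable subset $Y\subset\CN$, let $\St_Y$ be its preimage in $\St$. We view $\St_Y$ inside $\tN\times\tN\times Y$ and treat $Y$ as a parameter. The operators $N(h)$ of Section \ref{norm} then make $\bK(\St_Y)$ an $\CH$-module, with $v$ acting as $v^2$. The same holds for $Y=\{e\}$. The action commutes with direct image and restriction in the parameter.

Put $\CK=\bK(\St)$. Choose closed subsets $\varnothing=\CN_0\subset\CN_1\subset\dots\subset\CN$ whose successive differences are single $G^+$-orbits. Let $\CK_n\subset\CK$ be the image of $\bK(\St_{\CN_n})$, and let $e\in\CN_n\setminus\CN_{n-1}$.

If $Z_e^+=Z_e$, then $\sigma$ exchanges the two components of $G^+e$, so $\CK_n=\CK_{n-1}$. Suppose that $Z_e^+\neq Z_e$. The stabilizer of $e$ in $G^+\times\BC^*$ has reductive part $Z_e^+\times\BC^*$. Hence the localization sequence gives a surjection of $\CH$-modules
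\begin{equation}\label{surj}
\bK(\CB_e\times\CB_e)\to\CK_n/\CK_{n-1}.
\end{equation}

\begin{prop}\label{BB}
The correspondence $\Upsilon\times\Upsilon$ identifies the groups $K$, $K^+$, $\bK$ of $X\times X$ with those of $\CB_e\times\CB_e$. The map \eqref{surj} is an isomorphism.
\end{prop}

\begin{proof}
The following argument applies to each of the three groups. Stratify $\CB_e\times\CB_e$ by the flip-stable smooth varieties $B^{(k)}=\bigsqcup_{i+j=k}B_i\times B_j$. Each is a vector bundle over its fixed locus $X^{(k)}$. The correspondence sends a class on $X^{(k)}$ to a class on $\bigcup_{l\leq k}B^{(l)}$, whose restriction to $B^{(k)}$ is the pullback of the given class. Surjectivity follows from the Thom isomorphism, by induction on $k$.

Let $\Sigma$ be the Slodowy slice at $e$, and let $\widetilde\Sigma\subset\tN$ be its preimage. It is smooth, and $\widetilde\Sigma^{\BC^*}=X$. Follow the correspondence by direct image to $\widetilde\Sigma\times\widetilde\Sigma$ and restriction to $X\times X$. The composite is triangular with respect to $k$. Its diagonal entries are the Euler classes of the normal bundles of the $B^{(k)}$, restricted to $X^{(k)}$. These bundles have no zero $\BC^*$-weight. So each Euler class is a Laurent polynomial in $v$ with invertible leading coefficient. As $\BC^*$ acts trivially on $X$, the composite is injective.

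This proves the first claim, and it shows that $\bK(\CB_e\times\CB_e)\to\bK(\widetilde\Sigma\times\widetilde\Sigma)$ is injective. Restriction of $G^\vee$-equivariant sheaves to $\Sigma$ is exact, and $\Sigma\cap\CN_n$ is the reduced point $e$. So restriction gives a map $\CK_n/\CK_{n-1}\to\bK(\widetilde\Sigma\times\widetilde\Sigma)$ whose composite with \eqref{surj} is the injection just obtained.
\end{proof}

By \eqref{gamma}, $N(h)N(\gamma)=N(\gamma)N(\phi(h))$. Thus we have an isomorphism of $\CH$-modules
\begin{equation}\label{graded}
\CK_n/\CK_{n-1}\simeq\phi^*\bK(X\times X).
\end{equation}

\subsection{}
For a group $L$ with an involution $\sigma$, put $\widehat H(L)=L^\sigma/(1+\sigma)L$. Forgetting the flip gives a map $\varrho\colon\bK\to\widehat H(K)$.

\begin{lemma}\label{free}
For the variety $\CB_e\times\CB_e$, the $\CA$-module $\bK$ is free, the map $\varrho$ is surjective, and $K^+=K^\sigma\times_{\widehat H(K)}\bK$. Consequently $\CK$ and all $\CK/\CK_n$ are free over $\CA$.
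\end{lemma}

\begin{proof}
By \cite{BM}, $\widetilde\Sigma$ has a $Z_e\times\BC^*$-equivariant tilting generator $\mathcal E$. (One first gets equivariance for a central cover, and removes the central characters by tensoring the isotypic summands with representations.) The bundle $N\mathcal E$ of Section \ref{norm} is a flip-equivariant tilting generator on $\widetilde\Sigma\times\widetilde\Sigma$. So $K$ and $K^+$ are the Grothendieck groups of the finite-dimensional equivariant $\on{End}(N\mathcal E)$-modules supported at $(e,e)$.

Thus $K$ has a basis of simple modules $L$, which is permuted by the flip and freely permuted by the powers of $v$. By Clifford theory, a basis of $K^+$ consists of two extensions $L^\pm$ of each fixed $L$ and one module $\on{Ind}L$ for each orbit of size two. The image of $\on{Ind}$ is spanned by the latter and by the sums $L^++L^-$. The assertions about $\CB_e\times\CB_e$ can be read off from these bases. The last assertion follows from Proposition \ref{BB}.
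\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{secB}

\subsection{Symmetric braids}
The flip reverses convolution. It takes each of the three kernels attached to $b$ to the corresponding kernel for $\sigma(b)$. Here $\sigma$ is the anti-involution of $\mathbb B$ with $T_s\mapsto T_{\delta(s)}$ and $\theta_\lambda\mapsto\theta_{\delta\lambda}$. We have
\[
\sigma(b)=T_{w_0}^{-1}b^\dagger T_{w_0}.
\]
This is clear for $b=T_s$. For $b=\theta_\lambda$ with $\lambda$ dominant, it follows from $\ell(w_0\lambda)=\ell(w_0)+\ell(\lambda)$. In particular $b_w=T_wT_{w_0}$ is fixed by $\sigma$ for $w\in I$. Also, the isomorphism of left $\CH$-modules
\begin{equation}\label{iota}
\iota\colon\CH\to K(\St),\qquad h\mapsto h*[\CT_{T_{w_0}}],
\end{equation}
preserves two-sided ideals and takes $\dagger$ to the flip.

Let $\sigma(b)=b$. The three kernels attached to $b$ are invertible. So, like $\CO_\Delta$, they have only scalar equivariant endomorphisms. By Lemma \ref{lift}, $\CT_b$ and $\widetilde\CT_b$ define classes
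\[
a(b)\in\CK,\qquad\tilde a(b)\in\widetilde\CK:=\bK(\tg\times_{\mathfrak g^\vee}\tg),
\]
each up to sign. By the definition of the action, for $c\in\mathbb B$ we have
\begin{equation}\label{conj}
c\cdot a(b)=\pm a(c\,b\,\sigma(c)).
\end{equation}

\begin{lemma}\label{euler}
The direct image $i_*\colon\CK\to\widetilde\CK$ is injective, and
\[
i_*a(b)=\pm\det(1-v^2\,\bar b\delta\mid\ft)\ \tilde a(b).
\]
\end{lemma}

\begin{proof}
The normal bundle of $\tN\times\tN$ in $\tg\times\tg$ is trivial with fiber $\ft\oplus\ft$, and $\sigma$ exchanges the summands. So $i^*i_*$ is multiplication by $(1-v^4)^{\dim\ft}$. This is injective by Lemma \ref{free}.

The variety $Y_{\bar b}$ is flip-stable. Its map $(x,y)\mapsto\varkappa(x)$ is equivariant if $\sigma$ acts on $\ft$ by $\bar b\delta$. Now tensor an equivariant lift of $\widehat\CT_b$ with the Koszul resolution of $0\in\ft$.
\end{proof}

\subsection{The relations}
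Let $w\in I$, and let $\underline w$ be the linear part of the affine involution $w\circ*$. Then $\bar b_w\delta=-\underline w$. For $s\in S$, let $\alpha_s$ be a root of $G^\vee$ whose reflection is the linear part of $s$.

Suppose that $sw=ws^*>w$. Then $w\circ*$ fixes the simple affine root of $s$, so $\underline w\alpha_s=\alpha_s$. Passing from $\underline w$ to $\underline{sw}$ changes this eigenvalue to $-1$ and keeps the others.

\begin{lemma}\label{rankone}
If $sw=ws^*>w$, then $T_s^{-1}a(b_{sw})=\pm a(b_{sw})\pm(v-v^{-1})a(b_w)$.
\end{lemma}

\begin{proof}
For $s\in W_f$, the inclusion $\CO_{\Delta_s}(-D_s)\subset\CO_{\Delta_s}$ gives a triangle
\begin{equation}\label{triangle}
\widetilde\CT_{T_s^{-1}}\to\widetilde\CT_{T_s}\to v^{-1}\CO_\Delta/(\alpha_s).
\end{equation}
The first arrow is unique up to a scalar. Indeed, $\BC^*$ contracts $\Delta_s\setminus D_s$ onto a single $G^\vee$-orbit of pairs of flags, so the invariant functions on it are constant.

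Now let $s\in S$ be arbitrary. After passing to a central cover, $T_s$ is conjugate in the braid group to some $T_{s'}$ with $s'\in W_f$ \cite[Lemma 2.1.1]{BM}. Conjugation by $\widetilde\CT_c$ acts on functions on $\ft$ through $\bar c$. So \eqref{triangle} and the uniqueness hold for all $s\in S$.

Convolve \eqref{triangle} on the right with $\widetilde\CT_{b_w}$. The first two terms become the kernels of the symmetric braids $b'=T_s^{-1}b_w=T_s^{-1}b_{sw}\sigma(T_s^{-1})$ and $b_{sw}$. The third term has only scalar endomorphisms. It has a flip-equivariant lift, namely the direct image of $v^{-1}\widehat\CT_{b_w}$ tensored with the Koszul complex of the function $\alpha_s$ on $Y_{\bar b_w}$. The flip multiplies this function by $-1$, because $\bar b_w\delta=-\underline w$. So the class of the lift is $\pm v^{-1}(1+v^2)\tilde a(b_w)$. Lemma \ref{lift} gives
\[
\tilde a(b')=\pm\tilde a(b_{sw})\pm v^{-1}(1+v^2)\tilde a(b_w).
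\]
Multiply this by $\det(1+v^2\underline{sw})=\frac{1-v^2}{1+v^2}\det(1+v^2\underline w)$. Since $\bar b'=\bar b_{sw}$, the claim follows from Lemma \ref{euler} and \eqref{conj}.
\end{proof}

We now fix the signs. The regular nilpotent element of the pinning is fixed by $\sigma$, and its Springer fiber is a point. Restricting to that point and taking the trace of $\{\sigma\}\times\BC^*$ gives an $\CA$-linear map $\epsilon\colon\CK\to\CA$. It satisfies
\[
\epsilon(T_sm)=-v^{-2}\epsilon(m),\quad\epsilon(T_\omega m)=\epsilon(m),\quad\epsilon(a(b_w))=\pm v^{-\ell(w)-\ell(w_0)}.
\]
Let $k(w)=\dim\ker(1+\underline w)$. For $w\in I\cap W_a\omega$, put $r(w)=\frac12(\ell(w)+k(w)-k(\omega))$. Each of the two steps $w\mapsto sws^*$ and $w\mapsto sw$ in \eqref{LV} increases $r$ by one. Hence $r$ takes integer values. It is also invariant under twisted conjugation by $\Omega$. Define $a_w'=\pm a(b_w)$ by the condition
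\[
\epsilon(a'_w)=(-1)^{r(w)}v^{-\ell(w)-\ell(w_0)}.
\]

\begin{prop}\label{hom}
The map $a_w\mapsto a'_w$ is a homomorphism of $\CH$-modules $M\to\CK$.
\end{prop}

\begin{proof}
By \eqref{conj}, the formula for $T_\omega$ and the first line of \eqref{LV} hold up to sign. Applying $\epsilon$ shows that the sign is $+$. If $sw=ws^*>w$, Lemma \ref{rankone} gives $T_s^{-1}a'_{sw}=\varepsilon_1a'_{sw}+\varepsilon_2(v-v^{-1})a'_w$ with $\varepsilon_i=\pm1$. Applying $\epsilon$ yields $v=-\varepsilon_1v^{-1}+\varepsilon_2(v-v^{-1})$. So $\varepsilon_2=1$ and $\varepsilon_1=-1$, which is \eqref{LV2}.
\end{proof}

\subsection{Bijectivity}
By \eqref{iota}, $\widehat H(K(\St))=\widehat H(\CH)$. This is a free $\mathbb F_2[v^{\pm1}]$-module with bases $\{T_w\}_{w\in I}$ and $\{C_w\}_{w\in I}$, and $\varrho(a_w')=T_w$. Since $\CK$ has no $2$-torsion, the $a'_w$ are linearly independent.

Let $\CK'$ be their span, which is a submodule by Proposition \ref{hom}. Stratify $\St$ by the relative position $u\in W_f$ of the two flags. The stratum $\St_u$ is a vector bundle over an orbit of pairs of flags, and the flip sends it to $\St_{\delta(u)^{-1}}$. Pairs of exchanged strata contribute nothing to $\bK$. If $u=\delta(u)^{-1}$, then $\bK(\St_u)$ is spanned over $\CA$ by the line bundles whose characters are fixed by $u\delta$. By induction on $\ell(u)$, it suffices to extend each of these line bundles to an element of $\CK'$ supported on $\bigcup_{u'\leq u}\St_{u'}$.

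By \cite[Proposition 3.3]{Sp}, we can write $u=xw_L\delta(x)^{-1}$ with $\ell(u)=2\ell(x)+\ell(w_L)$. Here $w_L$ is the longest element for a $\delta$-stable set $L$ of simple roots, and $w_L\delta=-1$ on $L$. The characters fixed by $u\delta$ are the $x\nu$ with $w_L\delta\nu=\nu$. Such a $\nu$ is orthogonal to $L$ and fixed by $\delta$. In particular $\theta_\nu$ commutes with $T_{w_L}$, so the braid
\[
b=T_x\,\theta_\nu T_{w_L}\,\sigma(T_x)
\]
is symmetric. Its kernel $\CT_b$ has the required support. Over the relative position $u$ the intermediate flags are unique and the intersections are transversal. So $\CT_b$ restricts to the line bundle on $\St_u$ with character $x\nu$, up to a power of $v$.

It remains to check that $a(b)\in\CK'$. Choose a $\delta$-fixed $\mu\in\Lambda$ orthogonal to $L$ such that $\lambda=\nu+2\mu$ is positive on the other simple coroots. For $w=\lambda\cdot w_Lw_0\in W$ we have $\ell(w)+\ell(w_0w_L)=\ell(\lambda)$. Therefore
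\[
\theta_\mu\,\theta_\nu T_{w_L}\,\sigma(\theta_\mu)=\theta_\lambda T_{w_L}=T_wT_{w_0w_L}T_{w_L}=T_wT_{w_0}.
\]
This braid is symmetric, so $w\in I$. By \eqref{conj}, $a(b)=\pm T_x\theta_\mu^{-1}a'_w\in\CK'$. We conclude that $M\simeq\CK$, and we identify the two modules from now on.

\subsection{Comparison of the filtrations}
Let $\CH_n\subset\CH$ and $M_n\subset M$ be spanned by the $C_w$ and the $A_w$ whose cells correspond to orbits in $\CN_n$. By \eqref{graded}, Lemma \ref{unique}(a) and (M2), there is a nonzero $f\in\CA$ with $f\CK_n\subset\CH_nM\subset M_n$. Since $M/M_n$ is free, $\CK_n\subset M_n$.

The map $\varrho\colon M\to\widehat H(\CH)$ has kernel $2M$, and (M1) says that
\begin{equation}\label{modtwo}
\varrho(A_w)=C_w .
\end{equation}
So $\varrho(M_n)=\widehat H(\CH_n)$. The induced maps $\CK_l/\CK_{l-1}\to\widehat H(\CH_l/\CH_{l-1})$ are surjective. This is Lemma \ref{free} when $Z_e^+\neq Z_e$, and the target is zero otherwise. Hence $\varrho(\CK_n)=\widehat H(\CH_n)$ as well.

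It follows that $M_n=\CK_n+2M_n$. Thus $M_n/\CK_n$ is a $2$-divisible subgroup of the free abelian group $\CK/\CK_n$, so it is zero. Together with Proposition \ref{BB}, this proves Theorem \ref{thmB}. \qed

\section{Proof of Theorem \ref{thmA}}\label{secA}

\subsection{The twisted $K$-group}
By Theorem \ref{thmB} and \eqref{graded}, $M_e\simeq\phi^*\bK(X\times X)$. So convolution gives an action of $J_e\otimes\CA$ on $M_e$ that extends the action of $\CH$. Write
\[
t_xA_w=\sum_z g_{x,w,z}A_z,\qquad g_{x,w,z}\in\CA .
\]
To prove (b), we show that $g_{x,w,z}=\beta_{x,w,z}$.

Complete $\CH_e$ and $M_e$ by allowing Laurent series in $v^{-1}$ whose coefficients are finite integral combinations of the $C_x$, respectively the $A_w$. By the degree bound in (M2), the first completion acts on the second. By (J1), $\phi$ extends to an isomorphism of the completed $\CH_e$ with $J_e((v^{-1}))$. The preimage of $t_x$ is $v^{-a}C_x$ plus terms of lower degree. We obtain a second action of $J_e\otimes\CA$, on the completion of $M_e$. In it, $t_x$ has matrix coefficients in $\beta_{x,w,z}+v^{-1}\BZ[[v^{-1}]]$. By Lemma \ref{unique}(b), the inclusion of $M_e$ into its completion intertwines the two actions. Hence
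\[
g_{x,w,z}\in\beta_{x,w,z}+v^{-1}\BZ[v^{-1}].
\]

By (J1) and (M1), the rule $(j,m)\mapsto\overline{\bar j\,\bar m}$ is another action of $J_e\otimes\CA$ on $M_e$ that extends the action of $\CH$. By Lemma \ref{unique}(b) it equals the original one. So $g_{x,w,z}$ is bar-invariant, and therefore $g_{x,w,z}=\beta_{x,w,z}$.

\subsection{The equivariant $K$-group}
Consider the composite
\[
\Psi\colon J_e\otimes\CA=K(X\times X)\to K(\CB_e\times\CB_e)\xrightarrow{\iota^{-1}}\CH_e\xrightarrow{\psi}J_e\otimes\CA,
\]
whose first arrow comes from Proposition \ref{BB}. It is bijective and $\CH$-linear, and it takes the flip to $\dagger$. By Lemma \ref{unique}(b), $\Psi(j)=jp$ for a unit $p$. So the flip $j'$ of $j$ satisfies $j'p=p^\dagger j^\dagger$. Taking $j=1$ gives $p=p^\dagger$, and (a) follows.

By Proposition \ref{BB} and Lemma \ref{free},
\[
K^+(X\times X)\simeq(\CH_e)^\dagger\times_{\widehat H(\CH_e)}M_e .
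\]
By \eqref{modtwo}, the maps $C_w\mapsto t_w$ and $A_w\mapsto\tau_w$ identify this fiber product with $J_e^+\otimes\CA$. This proves (c). \qed

\section{Distinguished representations}\label{secC}

\subsection{Reduction to $M$}
Let $q$ be the order of the residue field of $F$. We specialize $M$ at $v=q^{1/2}$ and call the result $\mathbf M$. Then $\CH$ is specialized at $v=q$. It becomes the Hecke algebra $\mathbf H$ of a Galois-stable Iwahori subgroup $\mathbf I\subset\mathbf G(F')$. Put
\[
\mathcal X=\{x\in\mathbf G(F')\mid x\on{Fr}(x)=1\}=\bigsqcup_z\mathbf G(F')/\mathbf G_z(F).
\]

\begin{lemma}\label{orbits}
We have $C_c^\infty(\mathcal X)^{\mathbf I}\simeq\mathbf M$.
\end{lemma}

\begin{proof}
This is the affine version of the computation in \cite{LV1}. Over the completed maximal unramified extension, $\mathcal X$ is the fixed set of $x\mapsto\on{Fr}(x)^{-1}$. This map preserves the Bruhat cell of $w$ exactly when $w\in I$. The cell is homogeneous under the square of the Iwahori group, with connected stabilizers. By Lang's theorem its fixed points form one $\mathbf I$-orbit $\mathcal X_w$.

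Let $x\in\mathcal X_w$ and $sw>w$. Let $g$ run over the $q^2+1$ cosets of $\mathbf I$ in the parahoric subgroup of $s$. If $sw\neq ws^*$, one of the points $gx\on{Fr}(g)^{-1}$ lies in $\mathcal X_w$ and the others lie in $\mathcal X_{sws^*}$. If $sw=ws^*$, then $x$ defines an $\mathbb F_q$-structure on this projective line. Its $q+1$ rational points give $\mathcal X_w$, and the others give $\mathcal X_{sw}$. So the functions $q^{-\ell(w)/2}1_{\mathcal X_w}$ satisfy \eqref{LV}. The group $\Omega$ permutes them as required.
\end{proof}

Let $V=(\pi\otimes\eta)^{\mathbf I}$. By Frobenius reciprocity and Lemma \ref{orbits}, the left side of Theorem \ref{thmC} is $\dim\on{Hom}_{\mathbf H}(\mathbf M,V^\vee)$. Since $V$ is unitary and $\mathbf M$ is real, this equals $\dim\on{Hom}_{\mathbf H}(\mathbf M,V)$.

Write $\K$ for complexified $K$-groups; from now on the acting group is always displayed. By \cite[Theorem C and \S5.1]{BKK} and \cite{KL,Re}, $V=\phi^*E$ for the simple $\J_e$-module $E=\on{Hom}_{Z_s}(\rho,\K(X^s))$. The twist by $\eta$ comes from the sign in \eqref{KLG}. The right side of Theorem \ref{thmC} is unchanged by $s\mapsto s^{-1}$ and by $\rho\mapsto\rho^*$, so these conventions in the parametrization do not matter.

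\subsection{Reduction to $\fM_e$}

\begin{lemma}\label{toJ}
We have $\on{Hom}_{\mathbf H}(\mathbf M,V)=\on{Hom}_{\J_e}(\fM_e\otimes\BC,E)$.
\end{lemma}

\begin{proof}
By Theorems \ref{thmA} and \ref{thmB}, $\mathbf M$ is filtered by the modules $\phi^*(\fM_{e'}\otimes\BC)$. Since $q$ is not a root of unity, (J2) holds at $v=q$ \cite[Theorem 3.4]{L3}. As in Lemma \ref{unique}, $\mathbf H$-linear maps between $\J_e$-modules are therefore $\J_e$-linear. It remains to show that $\on{Ext}^*_{\mathbf H}(P,V)=0$ for every $\J_{e'}$-module $P$ when $e'$ is not conjugate to $e$.

Refine the order on cells to a total order. Let $\mathbf H^e$ be the quotient of $\mathbf H$ by the cells that precede $e$, and let $\mathbf H_e\subset\mathbf H^e$ be the ideal of the cell of $e$. Write $1=\sum x_i\phi(D)y_i$ in $\J_e$. For $j\in\J_e$ we then have $j=\sum\psi^{-1}(jx_i)\cdot y_i$, and the maps $j\mapsto\psi^{-1}(jx_i)$ are left linear. So $\mathbf H_e\simeq\J_e$ is a projective left $\mathbf H^e$-module and an idempotent ideal. The anti-involution $T_w\mapsto T_{w^{-1}}$ shows that it is also projective on the right. By induction, Ext groups between $\mathbf H^e$-modules are the same over $\mathbf H^e$ as over $\mathbf H$.

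Suppose that $e'$ precedes $e$. Then $P$ has a resolution by sums of copies of $\mathbf H_{e'}$, and $\on{Hom}(\mathbf H_{e'},V)=0$.

Suppose that $e'$ follows $e$. Then $\on{Ext}^i(P,V)$ is dual to $\on{Tor}_i^{\mathbf H^e}(V^*,P)$. By unitarity, the anti-involution turns $V^*$ into the complex conjugate of $V$, which is again a $\J_e$-module. So $V^*$ has a resolution by sums of copies of the right module $\mathbf H_e$. Finally, $\mathbf H_e\otimes_{\mathbf H^e}P=0$.
\end{proof}

\subsection{Localization}
If $Z_e^+=Z_e$, both sides of Theorem \ref{thmC} vanish. So assume that $Z_e^+\ne Z_e$, and put $A=\pi_0(Z_s)$. Let $R$, $R_t$ and $P$ be the completions at $1$ of $\K_{Z_s^0}(\on{pt})$, $\K_{Z_t^0}(\on{pt})$ and $\K_{Z_s^0}(X^s)$. Then $\mathsf R_t=R_t\otimes_R\BC$.

We use three facts from \cite[\S6 and Appendix A]{BKK}. The $R$-module $P$ is free, with fiber $\K(X^s)$. The completion of $\K_{Z_t^0}(X^s)$ at $1$ is $P\otimes_RR_t$. The completion of $\J_e$ at $s$ is $\on{End}_R(P)^A$.

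\begin{lemma}\label{compl}
The completion of $\fM_e\otimes\BC$ at $s$ is isomorphic, as a $\J_e$-module, to $\bigoplus_{t\in Q_s/Z_s}(P\otimes_RR_t)^{Z_t}$.
\end{lemma}

\begin{proof}
By Theorem \ref{thmA}(b), $\fM_e\otimes\BC$ is the part of $\K_{Z_e^+}(X\times X)$ supported on $Z_e^+\setminus Z_e$. A character $\chi$ of $Z_e$ acts on it as the function $t\mapsto\chi(t^2)$. So the completion at $s$ is the sum of the completions at the classes $t\in Q_s/Z_s$.

Fix $t$. Let $C^+$ be generated by $Z_t^0$ and $t$, and let $C=C^+\cap Z_e$. We apply the localization theorem of Edidin and Graham \cite{EG}, in the form of \cite[Appendix A.1]{BKK}. It identifies the summand of $t$ with the $Z_t$-invariants in the completion of $\K_{C^+}(X\times X)$ at $t$. The norm of Section \ref{norm} gives a map of completions
\[
N\colon\K_C(X)^\wedge_s\to\K_{C^+}(X\times X)^\wedge_t ,
\]
which commutes with $\J_e$ and with $Z_t$.

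The map $x\mapsto(x,tx)$ identifies $X^s$ with $(X\times X)^t$. So localization identifies both sides with the completion of $\K_{Z_t^0}(X^s)$ at $1$. Let $\CF_\chi$ be the eigenbundles of $s$ on the restriction of a bundle $\CF$ to $X^s$. The class of $\CF$ becomes $\sum\chi[\CF_\chi]$, and the class of $N\CF$ becomes $\sum\chi\,([\on{Sym}^2\CF_\chi]-[\Lambda^2\CF_\chi])$. Thus $N$ becomes the second Adams operation. This is bijective, since under the Chern character it is multiplication by $2^i$ in degree $i$.
\end{proof}

\begin{lemma}\label{block}
The idempotent of $\BC[A]$ given by the irreducible representations that occur in $\K(X^s)$ is central in $R\rtimes A$.
\end{lemma}

\begin{proof}
These representations are the ones that occur in $H_*(\CB_e^s)$ \cite[2.8]{L4}. Let $L=Z_{G^\vee}(s)^0$. The fixed locus of $s$ on the flag variety is a union of flag varieties of $L$, permuted freely by $Z_{G^\vee}(s)/L$. So a representation occurs exactly when its restriction to $\pi_0(Z_L(e))$ has a constituent that appears in the Springer correspondence of $L$.

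Let $L'\subset L$ be the centralizer of a maximal torus of $Z_s^0$. The group $A'=\pi_0(Z_{L'}(e))$ acts trivially on $R$. It is therefore enough to prove the following claim: two irreducible representations $\rho_1,\rho_2$ of $\pi_0(Z_L(e))$ with a common constituent $\rho'$ on $A'$ have the same cuspidal support in the sense of \cite{Lic}.

Parabolic restriction to $\on{Lie}L'$ is hyperbolic localization. Near $e$ it sends $\on{IC}(Le,\rho_i)$ to the local system $\rho_i|_{A'}$ on $L'e$. By semisimplicity and adjunction, both $\on{IC}(Le,\rho_i)$ are summands of the sheaf induced from $\on{IC}(L'e,\rho')$. The claim follows from transitivity of induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{block}, the dual of $P$ is a projective generator for a direct factor of $R\rtimes A$. So $U\mapsto(P\otimes_RU)^A$ is the projection to this factor, followed by an equivalence with the category of $\on{End}_R(P)^A$-modules. It sends $\rho^*$ to $E$. By Lemma \ref{compl}, it sends $\bigoplus_t\BC[A]\otimes_{\pi_0(Z_t)}R_t$ to the completion of $\fM_e\otimes\BC$. Therefore
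\[
\on{Hom}_{\J_e}(\fM_e\otimes\BC,E)=\bigoplus_{t\in Q_s/Z_s}\on{Hom}_{Z_t}(\mathsf R_t,\rho^*).
\]
Together with Lemma \ref{toJ}, this is the required formula. In the square-integrable case $Z_s$ is finite, so every $\mathsf R_t$ is $\BC$.
\end{proof}

\appendix

\section{Twisted $K$-groups}\label{app}

\subsection{Lifts}
The constructions below are standard. The twisted Grothendieck group is the one used in \cite{LV1,LV2}, and the norm is Atiyah's power operation \cite{At}.

Let $\Gamma\subset\Gamma^+$ be complex linear algebraic groups, with $\Gamma$ of index two. Let $\sigma\in\Gamma^+\setminus\Gamma$, and let $\on{sgn}$ be the nontrivial character of the quotient. We have $\on{Ind}\on{Res}=1+\on{sgn}$ and $\on{Res}\on{Ind}=1+\sigma^*$. So $\on{sgn}$ acts on $\bK$ by $-1$, and restriction induces the map $\varrho$.

Induction commutes with direct and inverse images. Hence these operations, the Thom isomorphism and the right exact localization sequence all pass to $\bK$. If $Y$ is a disjoint union of two $\Gamma$-stable open subsets exchanged by $\sigma$, then $\bK(Y)=0$.

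\begin{lemma}\label{lift}
Let $\CF\in D^b\on{Coh}_\Gamma(Y)$ satisfy $\on{End}\CF=\BC$ and $\sigma^*\CF\simeq\CF$. Then $\CF$ has exactly two lifts to $D^b\on{Coh}_{\Gamma^+}(Y)$, and their classes in $\bK$ are opposite. If $\CF\to\CF'\to\CF''$ is a triangle of such objects and $\dim\on{Hom}(\CF,\CF')=1$, then $[\CF]=\pm[\CF']\pm[\CF'']$.
\end{lemma}

\begin{proof}
The algebra $\on{End}(\on{Ind}\CF)$ is a twisted group algebra of $\BZ/2$, so it is $\BC\times\BC$. Thus $\on{Ind}\CF$ is the sum of two lifts of $\CF$, which differ by $\on{sgn}$. Every lift is a summand of $\on{Ind}\CF$. Once lifts of $\CF$ and $\CF'$ are chosen, $\sigma$ acts on the line $\on{Hom}(\CF,\CF')$ by a sign. We can make this sign $+$ by changing one of the lifts. Then the morphism lifts, and its cone is a lift of $\CF''$.
\end{proof}

\subsection{The norm}\label{norm}
Let $Y$ be a $\Gamma^+$-variety, and let $\Gamma^+$ act on $Y\times Y$ with the flip. For a $\Gamma$-equivariant sheaf or complex $\CF$, the object $N\CF=\CF\boxtimes\sigma_*\CF$ is canonically $\Gamma^+$-equivariant.

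An exact sequence $0\to\CF'\to\CF\to\CF''\to0$ gives a filtration of $N\CF$ with quotients $N\CF'$, $\on{Ind}(\CF'\boxtimes\sigma_*\CF'')$ and $N\CF''$. So the norm defines an additive map $N\colon K_\Gamma(Y)\to\bK_{\Gamma^+}(Y\times Y)$. It can be computed on complexes, because $N(\CF[1])=N\CF[2]\otimes\on{sgn}$. By the K\"unneth formula, it commutes with derived tensor products, inverse images and proper direct images.

Now let $k\in K_\Gamma(Y\times Y')$ be a correspondence, with $Y'$ smooth and with support proper over $Y$. Its norm is a correspondence between the squares, so it defines an operator
\[
N(k)\colon\bK(Y'\times Y')\to\bK(Y\times Y).
\]
The same holds with supports and with parameters. We have
\[
N(k+k')=N(k)+N(k'),\quad N(k*k')=N(k)N(k'),\quad N(vk)=v^2N(k).
\]
If $k$ is the class of $\CF$, then $N(k)$ is induced by the functor $\mathcal G\mapsto\CF*\mathcal G*\CF'$, where $\CF'$ is the flip of $\CF$.

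\end{document}
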